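\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\alg}{\mathbf}
\newcommand{\class}{\mathsf}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\assign}{\mathrel{:=}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\class{V}}
\newcommand{\HE}{\class{HE}}
\newcommand{\inv}{{\sim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Amalgamation in cancellative residuated lattices]{Amalgamation in varieties of cancellative~residuated~lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all varieties of integral cancellative commutative residuated lattices (CRLs) with the amalgamation property. Although every lattice occurs as a subreduct of such a CRL, there is only one non-trivial variety of this kind: the negative cones of Abelian $\ell$-groups. Without integrality, we show that there are continuum many varieties of cancellative CRLs with the amalgamation property, and that all of them consist of extensions of negative cones by $\ell$-groups. We also identify the largest of these varieties which satisfies the equations $(x \to y)^{n} \approx x^{n} \to y^{n}$. Finally, amalgamation fails for the variety of all cancellative residuated lattices, with or without commutativity and with or without integrality.
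\end{abstract}

\maketitle

This paper is concerned with the amalgamation property (AP) in varieties of cancellative residuated lattices (RLs), mainly commutative ones (CRLs). These algebras were introduced by Bahls et al.~\cite{CanRLs} as a common generalization of lattice-ordered groups ($\ell$-groups) and their negative cones. The generalization is a wide one: $\ell$-groups are distributive, whereas P\v{r}enosil~\cite[Corollary~4.3]{Prenosil} embedded every lattice into an integral cancellative CRL, which he cut out of an Abelian $\ell$-group by an interior operator. The AP poses a harder embedding problem, where two entire algebras have to be embedded at once in agreement on a common subalgebra. For varieties of CRLs it is equivalent to deductive interpolation for the associated logic~\cite{MMT}.

The varieties of CRLs and of integral CRLs have the AP~\cite{Glimpse}, and the variety of all RLs does not~\cite{JS}. In the cancellative case, the known results stay close to $\ell$-groups. The AP holds for Abelian $\ell$-groups, and it fails for all $\ell$-groups~\cite{Pierce}, for representable $\ell$-groups~\cite{GSW}, and for semilinear cancellative RLs~\cite{GLT}. The closest earlier classification is that of the varieties of commutative GMV-algebras with the AP~\cite{MMT}, whose cancellative members are just products of Abelian $\ell$-groups and negative cones. Even among semilinear varieties, the survey~\cite{FS} finds that the remaining open questions lie principally in the cancellative setting.

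Our main result (Theorem~\ref{thm: main}) settles the problem for every variety of integral cancellative CRLs, with no assumption of semilinearity or distributivity: the only non-trivial one with the AP is the variety of negative cones of Abelian $\ell$-groups. It follows that classical logic and product logic are the only consistent axiomatic extensions of $\mathrm{FL}_{\mathrm{ew}}$ with the cancellation axiom and deductive interpolation (Corollary~\ref{cor: bounded}).

The situation is different without integrality. Each algebra in a variety of cancellative CRLs with the AP is an extension of a negative cone by an $\ell$-group, and so it does not even have the diamond $\alg{M}_{\alg{3}}$ as a lattice subreduct (Theorem~\ref{thm: extensions}). Conversely, the extensions which satisfy $(x \to y)^{n} \approx x^{n} \to y^{n}$ for all $n$ form a variety with the AP, and so do continuum many of its subvarieties (Theorem~\ref{thm: continuum}). Without commutativity we do not obtain a classification, but we show that the AP fails in each variety of cancellative RLs which contains all the integral totally ordered ones (Theorem~\ref{thm: noncommutative}).

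The proof of the main result follows a strategy familiar from Maksimova~\cite{Maksimova} and Day and Je\v{z}ek~\cite{DJ}: we use the AP repeatedly to force more and more algebras into the variety. The difficulty here is that there are no non-trivial finite algebras, and we know almost nothing about the operations of an amalgam. We regain control by amalgamating over elements of infinitely different sizes. This eventually forces into the variety one specific algebra of monotone piecewise linear functions. In that algebra we exhibit a fixed point problem whose solution is sufficiently unique to obstruct amalgamation. Uniqueness of roots and of relative complements is used for the same purpose in~\cite{GSW} and~\cite{JS}.

Section~\ref{sec: fractions} sets up the tools for working with groups of fractions. Section~\ref{sec: integral} proves the main result. Section~\ref{sec: nonintegral} deals with non-integral CRLs. Section~\ref{sec: noncommutative}, which can be read on its own, deals with non-commutative RLs.

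\section{Cancellative CRLs and their groups of fractions}
\label{sec: fractions}

We refer to~\cite{Glimpse} for residuated lattices and to~\cite{Glass} for $\ell$-groups. A RL is \emph{cancellative} if its monoid reduct is, and it is \emph{integral} if its unit is its top element. A variety $\V$ has the \emph{AP} if for any two embeddings $\alg{A} \to \alg{B}_{1}$ and $\alg{A} \to \alg{B}_{2}$ in $\V$ there are embeddings of $\alg{B}_{1}$ and $\alg{B}_{2}$ into some $\alg{D} \in \V$ which agree on $\alg{A}$.

Cancellative CRLs will be written \emph{additively}, with unit $0$. A \emph{conucleus} on an $\ell$-group is an interior operator whose image is a submonoid. This image is a cancellative RL, and in the commutative case there are no others.

\begin{fact}[\cite{MT}]
Let $\alg{A}$ be a cancellative CRL. Its group of fractions $G(\alg{A}) = A - A$ is an Abelian $\ell$-group in which $A$ is closed under joins, and $\sigma(b - a) \assign a \to b$ defines a conucleus on $G(\alg{A})$ with image $A$. Homomorphisms $\alg{A} \to \alg{B}$ correspond to $\ell$-group homomorphisms $G(\alg{A}) \to G(\alg{B})$ which commute with $\sigma$.
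\end{fact}

Thus $\sigma(g)$ is the largest element of $A$ below $g$. The symbol $\wedge$ will always denote the meet of $G(\alg{A})$, so that the meet of $a$ and $b$ in $\alg{A}$ is $\sigma(a \wedge b)$. We write $g^{+} \assign g \vee 0$ and $g^{-} \assign (-g) \vee 0$. The functor $G$ clearly preserves products, embeddings, and surjections. Any set of equations imposed on the $\ell$-groups $G(\alg{A})$ expanded by $\sigma$ therefore defines a variety of cancellative CRLs.

We call $\alg{A}$ a \emph{negative cone} if $A = \set{g \in G(\alg{A})}{g \leq 0}$. These algebras are also known as cancellative hoops. They form a variety with the AP~\cite{Pierce,MMT}, which is generated by the non-positive integers $\Z_{-}$~\cite{CanRLs}. Each non-zero element of an integral cancellative CRL generates a copy of $\Z_{-}$.

\begin{definition}
A cancellative CRL $\alg{A}$ is \emph{homogeneous} if $\sigma(ng) = n\sigma(g)$ for all $g \in G(\alg{A})$ and $n \geq 1$. It is \emph{divisible} if each $a \in A$ has the form $nb$ with $b \in A$ for each $n \geq 1$.
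\end{definition}

In multiplicative notation, homogeneity states that $(x \to y)^{n} \approx x^{n} \to y^{n}$. It makes the map $a \mapsto na$ an embedding of $\alg{A}$ into itself. The \emph{divisible hull} $\bigcup_{n} \frac{1}{n!} \alg{A}$ of a homogeneous algebra is therefore a directed union of copies of $\alg{A}$, and it lies in each variety which contains $\alg{A}$.

\begin{lemma} \label{lemma: homogeneous}
If a variety of integral cancellative CRLs has the AP, then all of its members are homogeneous.
\end{lemma}

\begin{proof}
Clearly $n\sigma(g) \leq \sigma(ng)$. Some extension contains an element $c$ with $nc = \sigma(ng)$: if $\sigma(ng) \neq 0$, amalgamate with $\Z_{-}$ so as to identify $\sigma(ng)$ with $-n$. Then $nc \leq ng$, so $c \leq g$ and $c \leq \sigma(g)$. Thus $\sigma(ng) \leq n\sigma(g)$.
\end{proof}

Until the end of the proof of Theorem~\ref{thm: main}, an \emph{algebra} will mean a divisible homogeneous integral cancellative CRL. For such an algebra $G(\alg{A})$ is a vector lattice over $\Q$, and $A$ is closed under multiplication by non-negative rationals.

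We use two constructions. If $J$ is the convex $\ell$-subgroup of $G(\alg{A})$ generated by a subset of $A$, then $\sigma$ descends to $G(\alg{A})/J$, because $|g - h| \leq -a$ with $a \in A$ implies $\sigma(g) + a \leq \sigma(h)$. This yields a homomorphic image $\alg{A}/J$ with group of fractions $G(\alg{A})/J$. Secondly, $\alg{A}^{*}$ denotes an ultrapower of $\alg{A}$ over a countably incomplete ultrafilter. Its group of fractions admits multiplication by scalars from $\Q^{*}$, and \L o\'s's theorem applies to statements involving these. The letter $\Lambda$ denotes an infinite element of $\N^{*}$. Products with such scalars are always computed in the ultrapower in question, before it is embedded anywhere else.

\begin{definition}
Let $\alg{A}$ be an algebra and $0 \leq k \in G(\alg{A})$. An element $a \in A$ is \emph{maximal modulo $k$} if $\sigma(a + k) = a$.
\end{definition}

For example, $\sigma(g)$ is maximal modulo $g - \sigma(g)$. Maximality is preserved by homomorphisms. The next lemma is an analogue of the domination principle of potential theory.

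\begin{lemma} \label{lemma: domination}
Let $a \in A$ and $g, k, k' \in G(\alg{A})$, and suppose that $\lambda a - g \in A$ for a rational $\lambda > 0$.
\begin{enumerate}[(i)]
\item If $\sigma(a + k) \leq a + k'$, then $\sigma(g + \lambda k) \leq g + \lambda k'$.
\item If $a$ is maximal modulo $k$, then $\sigma(g + nk) \leq g$ for all $n$. In particular, if $g \in A$, then $g$ is maximal modulo each $h$ with $0 \leq h \leq nk$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): we have $\sigma(g + \lambda k) + (\lambda a - g) \leq \sigma(\lambda a + \lambda k) \leq \lambda a + \lambda k'$.

(ii): the hypothesis on $\lambda$ persists if we increase $\lambda$, so we may take $\lambda \geq n$ and $k' \assign 0$ in (i).
\end{proof}

\begin{definition}
A \emph{$\sigma$-subspace} of an algebra $\alg{A}$ is a non-zero vector sublattice $H$ of $G(\alg{A})$ closed under $\sigma$. An element $s \in A$ \emph{absorbs} $H$ if $s + H \subseteq A$.
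\end{definition}

Isomorphisms of $\sigma$-subspaces are required to commute with $\sigma$. For example, $\Q z$ is a $\sigma$-subspace for each non-zero $z \in A$, and $z \mapsto z'$ defines an isomorphism between any two such subspaces.

\begin{lemma} \label{lemma: gluing}
Let $\V$ be a variety of integral cancellative CRLs with the AP, and let $\iota\colon H \to H'$ be an isomorphism between $\sigma$-subspaces of algebras $\alg{B}, \alg{B}' \in \V$.
\begin{enumerate}[(i)]
\item Some element of some ultrapower of $\alg{B}$ absorbs $H$.
\item $\alg{B}$ and $\alg{B}'$ embed into a common algebra in $\V$ so that each $h \in H$ is identified with $\iota(h)$.
\item If $s \in B$ absorbs $H$ and $s' \in B'$ absorbs $H'$, then in (ii) we can also identify $s$ with $s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): given finitely many $h_{i} = a_{i} - b_{i} \in H$ with $a_{i}, b_{i} \in B$, the element $s \assign \sum_{i} b_{i}$ satisfies $s + h_{i} \in B$ for each $i$. The claim follows by compactness.

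(iii): for rational $\rho > 0$ and $h \in H$ we have $\rho s + h \in B$. This element is non-zero, since otherwise $H = \rho s + h + H \subseteq B$, contradicting integrality. The sum $\Q s + H$ is thus direct and lexicographically ordered, and $\sigma(\rho s + h)$ equals $\rho s + h$, $\sigma(h)$, or $0$ according as $\rho$ is positive, zero, or negative. Hence $\iota$ extends to an isomorphism of $\sigma$-subspaces $\Q s + H \to \Q s' + H'$ with $s \mapsto s'$. Moreover, $\Q s + H$ is the group of fractions of the subalgebra $B \cap (\Q s + H)$. Amalgamate over this subalgebra and take the divisible hull.

(ii): this follows from (i) and (iii).
\end{proof}

\section{Amalgamation in varieties of integral cancellative CRLs}
\label{sec: integral}

In Lemmas~\ref{lemma: stable}--\ref{lemma: contradiction} we assume, towards a contradiction, that $\V$ is a variety of integral cancellative CRLs with the AP which does not consist of negative cones only. By Lemma~\ref{lemma: homogeneous}, $\V$ is closed under divisible hulls.

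We begin by extracting a definite configuration from an arbitrary algebra which is not a negative cone.

\begin{lemma} \label{lemma: stable}
Some algebra in $\V$ has elements $r \leq d < 0$ such that $r$ is maximal modulo $-d$.
\end{lemma}

\begin{proof}
Suppose not. Because $d$ may be replaced by $r \vee d$, all elements $r, d$ of all algebras in $\V$ then satisfy
\begin{equation} \label{eq: Q}
r \text{ is maximal modulo } {-d} \implies r \vee d = 0.
\end{equation}
Take an algebra $\alg{A} \in \V$ and $g \leq 0$ in $G(\alg{A}) \setminus A$. Let $u \assign \sigma(g)$, $k \assign g - u > 0$, and $d \assign \sigma(-k)$. Then $u \leq d < 0$ and $u$ is maximal modulo $k$. Factor $\alg{A}$ by a convex $\ell$-subgroup which is maximal among those generated by subsets of $A$ and omitting~$d$. The above relations persist, and now for each non-zero $a \in A$ there is some $n$ with $na \leq d$.

In this proof we write $1$ for $-d$ and identify rationals with multiples of $1$. Let $I$ be the convex $\ell$-subgroup generated by $1$. It is a $\sigma$-subspace. If $0 \leq nh \leq 1$ for all~$n$, then $d/n \leq \sigma(-h)$ for all $n$, so $\sigma(-h) = 0$ and $h = 0$. By Yosida's representation theorem~\cite{Yosida}, we may therefore treat $I$ as a vector lattice of continuous real functions on a compact space, where $1$ is the constant function. Each non-zero element of the subalgebra $A_{0} \assign A \cap I$ is everywhere negative.

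\smallskip
\emph{Case 1: $A_{0}$ contains a non-constant function $f$.} For a suitable rational $\rho$ the function $g_{0} \assign (f - \rho) \wedge 0 \in G(\alg{A}_{0})$ is non-zero but vanishes somewhere, so $g_{0} \notin A_{0}$. Let $u_{0} \assign \sigma(g_{0}) < 0$ and let $k_{0}$ be a positive multiple of $g_{0} - u_{0}$ such that $k_{1} \assign (k_{0} - 1)^{+} \neq 0$. Then $u_{0}$ is maximal modulo $k_{0}$, and $Nk_{1} \wedge 1 \leq k_{0}$ for all $N$. Choose a non-zero $a \in A_{0}$ with $a + k_{1} \in A_{0}$, and choose $n \geq 1$ with $(2a + nk_{1})^{+} \neq 0$.

Take $w \in A_{0}^{*}$ which absorbs $G(\alg{A}_{0})$, and take $\Lambda$ so large that $\Lambda a \leq w$ and $\Lambda u_{0} \leq nw$. Both $\Lambda a + w$ and $\Lambda u_{0} + w$ absorb $G(\alg{A}_{0})$. By Lemma~\ref{lemma: gluing}, two copies of $\alg{A}_{0}^{*}$ have an amalgam $\alg{D}$ over $G(\alg{A}_{0})$ in which $\Lambda a + w$ from the first copy and $\Lambda u_{0} + w$ from the second copy are the same element $s$. Let $l \assign \Lambda k_{1}$ in the first copy and $v \assign \Lambda u_{0}$ in the second. The first copy tells us that
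\begin{align*}
& s + l \in D, & & l \wedge 1 \leq k_{0}, & & (s + nl)^{+} \geq (2a + nk_{1})^{+}.
\end{align*}
The second tells us that $v$ is maximal modulo $k_{0}$ and that $s \leq n(s - v) \leq 0$.

Let $t \assign (s + l - v)^{+}$ and $r \assign \sigma(-t)$. Then $t \leq l$ and $v + t = (s + l) \vee v \in D$. If $b \in D$ and $b \leq r + 1$, then $b + t \leq l \wedge 1 \leq k_{0}$. Thus $b + (v + t) \leq v + k_{0}$, so $b + (v + t) \leq v$ and $b \leq r$. This shows that $r$ is maximal modulo $1$. But $nt \geq (s + nl)^{+} \geq (2a + nk_{1})^{+}$, so $t \wedge 1 \neq 0$ and $r \vee d \neq 0$, contradicting~\eqref{eq: Q}.

\smallskip
\emph{Case 2: $A_{0}$ consists of constants.} Then $\sigma(h) = \min(0, \min h)$ for each $h \in I$ whose minimum is rational. The function $k$ has maximum $1$ because $\sigma(-k) = -1$, and $k \neq 1$ by~\eqref{eq: Q} applied to $u$. Thus $k$ is not constant. Its range is either an interval or has a gap, so rescaling and truncating $k$ yields some $\chi \in I$ whose range $S$ is either $[0,1]$ or $\{0,1\}$. The element $d$ is maximal modulo $|\chi - t|$ for each rational $t \in S$.

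Take $p \in A^{*}$ which absorbs $I$. Amalgamate two copies of $\alg{A}^{*}$ over $\Q d$, identifying $p$ in the first copy with $\Lambda d$ in the second. Let $\chi_{1}$ and $\chi_{2}$ be the two copies of $\chi$ in the amalgam $\alg{D}$. Then $p$ is maximal modulo $|\chi_{2} - t|$ for each rational $t \in S$.

Consider a vector lattice term $\varphi(x,y)$ with rational constants. Its minimum $\mu$ on $S^{2}$ is attained at a rational point $(t_{1}, t_{2})$. We claim that
\begin{equation} \label{eq: min}
\sigma(\varphi(\chi_{1}, \chi_{2})) = \min(0, \mu).
\end{equation}
The set $S$ is defined by $0 \leq x \leq 1$ or by $x \wedge (1 - x) = 0$, and quasi-equations valid in $\R$ hold in all Abelian $\ell$-groups. Therefore $\varphi(\chi_{1}, \chi_{2}) \geq \mu$. Conversely, $\varphi(\chi_{1}, \chi_{2}) \leq \varphi(\chi_{1}, t_{2}) + L|\chi_{2} - t_{2}|$ for some $L \in \N$, and $p - \varphi(\chi_{1}, t_{2}) \in D$. Lemma~\ref{lemma: domination} gives $\sigma(\varphi(\chi_{1}, \chi_{2})) \leq \sigma(\varphi(\chi_{1}, t_{2})) = \min(0, \mu)$.

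By~\eqref{eq: min}, the elements $\varphi(\chi_{1}, \chi_{2})$ form a $\sigma$-subspace, and $\varphi(\chi_{1}, \chi_{2}) = 0$ if and only if $\varphi$ vanishes on $S^{2}$. Exchanging $\chi_{1}$ and $\chi_{2}$ is thus an automorphism of this $\sigma$-subspace. Amalgamate two copies of $\alg{D}$ along it. In the amalgam $\alg{D}'$, the second copy $p'$ of $p$ satisfies $p' - \chi_{2} \in D'$, while $2p$ is maximal modulo both $\chi_{2}$ and $1 - \chi_{2}$. Let $r \assign \sigma(2p - p')$. For $b \in D'$,
\begin{align*}
b \leq r + 1 & \implies b + (p' - \chi_{2}) \leq 2p + (1 - \chi_{2}) \implies b + (p' - \chi_{2}) \leq 2p \\
& \implies b + p' \leq 2p + \chi_{2} \implies b + p' \leq 2p \implies b \leq r.
\end{align*}
Hence $r \vee d = 0$ by~\eqref{eq: Q}. Symmetrically, $r' \vee d = 0$ for $r' \assign \sigma(2p' - p)$. It follows that $(r + r') \vee d = 0$. But $r + r' \leq p + p' \leq d < 0$, a contradiction.
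\end{proof}

The element $d$ above may well be infinitesimal compared to $r$. The next lemma provides a pair without this defect.

\begin{lemma} \label{lemma: large}
Some algebra $\alg{A} \in \V$ has elements $c \in A$ and $h \in -A$ such that $c$ is maximal modulo $h$, $h \leq -c$, and $2h \nleq -c$.
\end{lemma}

\begin{proof}
We first construct non-zero elements $e_{0}, e_{1}, \dots$ of an algebra $\alg{B} \in \V$ such that $e_{i} \leq ne_{i+1}$ for all $n$ and $e_{0} + \dots + e_{i}$ is maximal modulo $-e_{i+1}$. Take $r$ and $d$ from Lemma~\ref{lemma: stable} and any $e_{0} < 0$. Given $e_{0}, \dots, e_{i}$, pass to ultrapowers. There $e_{0} + \dots + e_{i}$ absorbs $\Q(e_{i}/\Lambda)$ and $\Lambda^{2} r$ absorbs $\Q(\Lambda r)$. Use Lemma~\ref{lemma: gluing} to identify $e_{i}/\Lambda$ with $\Lambda r$ and $e_{0} + \dots + e_{i}$ with $\Lambda^{2} r$, and let $e_{i+1}$ be the image of $d$. Then take the union $\alg{B}$ of the resulting chain of algebras.

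The sign of a linear combination $g = \sum_{i} \rho_{i} e_{i}$ is opposite to the sign of its first non-zero coefficient. If no coefficient is negative, then $\sigma(g) = g$. If $\rho_{j}$ is the first negative one, then $\sigma(g) = \sum_{i<j} \rho_{i} e_{i}$, by Lemma~\ref{lemma: domination} if $j > 0$ and by integrality if $j = 0$. These rules transfer to hyperfinite sums in $\alg{B}^{*}$.

For an infinite $N \in \N^{*}$, let $H_{N}$ be the $\Q$-span of the $e_{i}$ with $i \in \N$ and of
\begin{align*}
& s_{0} \assign \sum_{i \leq N,\ i \text{ even}} e_{i}, & & s_{1} \assign \sum_{i \leq N,\ i \text{ odd}} e_{i}, & & z \assign e_{N+1}.
\end{align*}
Each element of $H_{N}$ is uniquely of the form $\sum_{i \leq N} \rho_{i} e_{i} + \rho z$, where $\rho \in \Q$ and $(\rho_{i})$ is the extension of an eventually $2$-periodic sequence of rationals. Its first non-zero coefficient and its first negative coefficient, if they exist, occur at a finite index or at $z$. Thus $H_{N}$ is a $\sigma$-subspace whose structure does not depend on $N$.

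Take $N$ even and amalgamate two copies of $\alg{B}^{*}$ along the isomorphism $H_{N} \to H_{N+1}$, obtaining an algebra $\alg{A}$. Let $c_{0} \assign e_{N}$ in the first copy and $c_{1} \assign e_{N+1}$ in the second. Then $c_{i} \leq z < 0$, $s_{i} - c_{i} \in A$, and $s_{1-i}$ is maximal modulo $-c_{i}$. By Lemma~\ref{lemma: domination}, both $c_{0}$ and $c_{1}$ are maximal modulo $h \assign -(c_{0} \vee c_{1}) > 0$. Since $2h \nleq h$, we have $2h \nleq -c_{i}$ for some $i$. Take $c \assign c_{i}$.
\end{proof}

\begin{definition}
A \emph{ladder} of length $n$ in an algebra $\alg{A}$ is a sequence $f_{0} \geq \dots \geq f_{n} > 0$ in $-A$ such that $f_{i+1} \wedge (f_{0} - f_{i}) = 0$ for all $i < n$. It is \emph{tight at $i$} if $-(f_{0} + \dots + f_{i})$ is maximal modulo $f_{i+1}$, and \emph{tight} if it is tight at each $i < n$.
\end{definition}

\begin{lemma} \label{lemma: ladders}
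For each $n \geq 1$ some algebra in $\V$ has a tight ladder of length $n$.
\end{lemma}

\begin{proof}
Take $\alg{A}$, $c$, $h$ from Lemma~\ref{lemma: large}. In $\alg{A}^{*}$ let $g_{0} \assign -c$ and $g_{i} \assign g_{0} \wedge \Lambda^{n-i} h$ for $1 \leq i \leq n$. Then $g_{i+1} \wedge (g_{0} - g_{i}) \leq g_{0}/\Lambda$, as one checks for finite $\Lambda$ in totally ordered groups. Factor $\alg{A}^{*}$ by the convex $\ell$-subgroup generated by $c/\Lambda$. This subgroup omits $g_{n} = h$, since $2h \nleq -c$. The images of the $g_{i}$, which we again call $g_{i}$, thus form a ladder which is tight at $0$.

Now let $(f_{j})$ be a ladder of length $n$ which is tight at each $j < i$, where $i < n$. Passing to ultrapowers and using Lemma~\ref{lemma: gluing} with a fresh copy of $(g_{j})$, identify $-f_{n}/\Lambda$ with $-g_{0}/\Lambda$ and $-(f_{0} + \dots + f_{n})$ with $-g_{0}$. In the amalgam
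\begin{align*}
f_{n} \wedge g_{n} \geq (f_{n}/\Lambda) \wedge g_{n} = (g_{0}/\Lambda) \wedge g_{n} \geq g_{n}/\Lambda > 0.
\end{align*}
Let $f'_{j} \assign f_{j}$ for $j \leq i$ and $f'_{j} \assign f_{j} \wedge g_{j}$ for $j > i$. This is a ladder: for $j \leq i$ we have $f'_{j+1} \leq f_{j+1}$, and for $j > i$ the element $f'_{j+1}$ is disjoint from $(f_{0} - f_{j}) \vee (g_{0} - g_{j}) \geq f_{0} - f'_{j}$. It is still tight at each $j < i$. It is tight at $i$ by Lemma~\ref{lemma: domination}, because $-(f_{0} + \dots + f_{n})$ is maximal modulo $g_{1} \geq f'_{i+1}$.
\end{proof}

For an integer $T \geq 1$, let $P_{T}$ be the vector lattice of continuous functions on $[0,T]$ with finitely many linear pieces, all with rational coefficients. Its non-positive non-increasing elements form an algebra $\alg{E}_{T}$ with $G(\alg{E}_{T}) = P_{T}$ and
\begin{align*}
(\sigma\varphi)(t) = \min \bigl( 0, \min_{t' \leq t} \varphi(t') \bigr).
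\end{align*}
All of these algebras are isomorphic to $\alg{E}_{1}$.

\begin{lemma} \label{lemma: E}
$\alg{E}_{1} \in \V$.
\end{lemma}

\begin{proof}
Let $(f_{j})$ be a tight ladder of length $n$ in $\alg{B}_{n} \in \V$. Let $P^{(n)} \subseteq P_{1}$ consist of the functions which are linear on each cell $[\frac{j-1}{n}, \frac{j}{n}]$. Define a linear map $\iota_{n}\colon P^{(n)} \to G(\alg{B}_{n})$ by
\begin{align*}
\iota_{n}(\varphi) \assign \varphi(0) f_{0} + \sum_{j=1}^{n} \bigl( \varphi(\tfrac{j}{n}) - \varphi(\tfrac{j-1}{n}) \bigr) f_{j}.
\end{align*}
It sends non-zero elements of $E_{1} \cap P^{(n)}$ to non-zero elements of $B_{n}$.

In each totally ordered quotient of the $\ell$-group $G(\alg{B}_{n})$ there is some $j \geq 1$ such that $f_{i} = f_{0}$ for $i < j$ and $f_{i} = 0$ for $i > j$. There $\iota_{n}(\varphi) = \varphi(\frac{j-1}{n})(f_{0} - f_{j}) + \varphi(\frac{j}{n}) f_{j}$, which is monotone in $\varphi$ and depends only on its restriction to one cell. If a finite meet of functions in $P^{(n)}$ lies in $P^{(n)}$, then on each cell it coincides with one of these functions. Hence $\iota_{n}$ preserves such meets.

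Suppose that $\varphi$ and $\sigma\varphi$ lie in $P^{(n)}$. Then $\iota_{n}(\sigma\varphi)$ is an element of $B_{n}$ below $\iota_{n}(\varphi)$. Let $\varphi_{i}(t) \assign \varphi(\min(t, \frac{i}{n}))$, so that $\varphi_{n} = \varphi$ and $\sigma\varphi = 0 \wedge \varphi_{0} \wedge \dots \wedge \varphi_{n}$. For $i < n$, the element $\iota_{n}(\varphi_{i})$ is a linear combination of $f_{0}, \dots, f_{i}$, and $\iota_{n}(\varphi) \leq \iota_{n}(\varphi_{i}) + Lf_{i+1}$ for some $L \in \N$. Tightness and Lemma~\ref{lemma: domination} give $\sigma(\iota_{n}(\varphi)) \leq \iota_{n}(\varphi_{i})$. Consequently $\sigma(\iota_{n}(\varphi)) = \iota_{n}(\sigma\varphi)$.

Each element of $P_{1}$ lies in $P^{(n!)}$ for all large $n$. The maps $\iota_{n!}$ therefore induce an embedding of $\alg{E}_{1}$ into a non-principal ultraproduct of the algebras $\alg{B}_{n!}$.
\end{proof}

\begin{lemma} \label{lemma: contradiction}
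$\alg{E}_{1} \notin \V$.
\end{lemma}

\begin{proof}
Otherwise $\V$ contains a non-principal ultraproduct $\alg{C}$ of the algebras $\alg{E}_{4N}$ for $N \geq 1$. Let $H \subseteq G(\alg{C})$ consist of the classes of those sequences $(\varphi_{N})$ for which there are a finite set $R \subseteq \Q$ and an integer $L \geq 1$ such that each linear piece of each $\varphi_{N}$ has the form $\rho t + j/L$ with $\rho \in R$ and $j \in \Z$. For such a sequence, the values of the $\varphi_{N}$ at breakpoints and endpoints have a common denominator independent of $N$. Each piece of $\sigma\varphi_{N}$ is a piece of $\varphi_{N}$, or zero, or a constant equal to one of these values. Thus $H$ is a $\sigma$-subspace. Moreover, the non-zero $\varphi_{N}$ have supremum norms bounded away from zero. Hence $H \cap J = \{0\}$, where $J$ is the convex $\ell$-subgroup generated by the sequence of constants $(-2^{-N})$. By Lemma~\ref{lemma: gluing}, $\alg{C}$ and $\alg{C}/J$ have an amalgam $\alg{D}$ over $H$.

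The following functions, restricted to $[0,4N]$, define elements of $H$:
\begin{align*}
k(t) & \assign \operatorname{dist}(t, 4\Z), & g(t) & \assign \tfrac{1}{2}(1 - t)^{+}, \\
k'(t) & \assign \operatorname{dist}(t, \{0\} \cup (4\Z + 2)), & w(t) & \assign |t - (4N - 2)|.
\end{align*}
So do the functions $a$ and $b$ with $a(0) = b(0) = -1$, where $a$ has slope $-1$ on the intervals $[4j+3, 4j+4]$, $b$ has slope $-1$ on the intervals $[4j+1, 4j+2]$, and both have slope $0$ elsewhere. We have $k' \leq w$ and
\begin{align} \label{eq: moves}
& \sigma(a + k) \leq a + k', & & \sigma(b + k') \leq b + k.
\end{align}
Indeed, if $k'(t) < k(t)$, then $t \in (4j+1, 4j+3)$ for some $j \geq 0$, and $(a + k)(4j) = a(t)$. If $k(t) < k'(t)$, then $t \in (4j-1, 4j+1)$ for some $j \geq 1$, and $(b + k')(4j-2) = b(t)$.

Next, define $\xi, \eta \in G(\alg{C})$. For $j \geq 0$, let $\xi$ be $2^{-j}$ on $[4j, 4j+3]$ and let $\eta$ be $2^{-j}$ on $[4j+2, 4j+5]$. Let $\eta$ be $1$ on $[0,2]$, and let both functions be linear on the remaining intervals. Then
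\begin{align} \label{eq: system}
& a \pm \xi \in D, & & b \pm \eta \in D, & & |\xi - \tfrac{1}{2}\eta - g| \leq k, & & |\eta - \xi| \leq k',
\end{align}
since the last two left-hand sides are $1$-Lipschitz and vanish wherever the right-hand sides do. The images $\xi'$ and $\eta'$ of $\xi$ and $\eta$ in $G(\alg{C}/J)$ also satisfy~\eqref{eq: system}. In addition $\xi' \leq w$, because $\xi \leq w + 2^{1-N}$.

Let $x \assign \xi - \xi'$ and $y \assign \eta - \eta'$ in $G(\alg{D})$. By~\eqref{eq: system},
\begin{align*}
& 2a + x \in D, & & 2b + y \in D, & & x \leq \tfrac{1}{2} y + 2k, & & y \leq x + 2k'.
\end{align*}
Let $r \assign \sigma(6k' - x)$. Then $r \leq 8k' - y$, so $r \leq 8k - y$ by~\eqref{eq: moves} and Lemma~\ref{lemma: domination}(i) applied to $b$. It follows that $\frac{1}{2} r \leq 6k - x$, so $\frac{1}{2} r \leq 6k' - x$ by the same lemma applied to $a$. Thus $\frac{1}{2} r \leq r \leq 0$, which means that $r = 0$ and $x \leq 6k'$. We conclude that $\xi \leq \xi' + 6k' \leq 7w$. But $\xi \leq 7w$ fails in $G(\alg{C})$, since at $t = 4N - 2$ the function $w$ vanishes and $\xi$ does not.
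\end{proof}

\begin{theorem} \label{thm: main}
A variety of integral cancellative CRLs has the AP if and only if it is the trivial variety or the variety of negative cones of Abelian $\ell$-groups.
\end{theorem}

\begin{proof}
These two varieties have the AP. Conversely, by Lemmas~\ref{lemma: E} and~\ref{lemma: contradiction} each variety with the AP consists of negative cones. If it is non-trivial, it contains $\Z_{-}$ and hence all negative cones.
\end{proof}

In the following corollary we use multiplicative notation. An \emph{$\mathrm{FL}_{\mathrm{ew}}$-algebra} is an integral CRL with a constant $\bot$ for its bottom element, and $\neg x \assign x \to \bot$. Adjoining a new bottom to an integral CRL $\alg{A}$ yields an $\mathrm{FL}_{\mathrm{ew}}$-algebra $\bot \oplus \alg{A}$. The variety of \emph{product algebras} is generated by $\bot \oplus \alg{A}$ for negative cones $\alg{A}$.

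\begin{corollary} \label{cor: bounded}
The non-trivial varieties of $\mathrm{FL}_{\mathrm{ew}}$-algebras which satisfy the cancellation axiom $\neg x \vee ((x \to xy) \to y) \approx 1$ and have the AP are precisely Boolean algebras and product algebras.
\end{corollary}

\begin{proof}
Both varieties have the AP (see~\cite{Montagna}). Conversely, let $\class{W}$ be such a variety. In a subdirectly irreducible member of $\class{W}$ the unit is join irreducible~\cite{Glimpse}, so each $x \neq \bot$ is cancellable and the algebra has the form $\bot \oplus \alg{A}$. The class $\V \assign \set{\alg{A}}{\bot \oplus \alg{A} \in \class{W}}$ is a variety of integral cancellative CRLs, and it determines $\class{W}$. In each non-trivial $\alg{D} \in \class{W}$ the elements with $\neg x = \bot$ form a member of $\V$, since together with $\bot$ they form a subalgebra. Applying this to amalgams shows that $\V$ has the AP, and Theorem~\ref{thm: main} applies.
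\end{proof}

\section{Amalgamation in varieties of cancellative CRLs}
\label{sec: nonintegral}

We now drop integrality. Let $\alg{A}$ be a cancellative CRL and let $\inv a \assign a \to 0$. By a theorem of Gil-F\'erez, Lauridsen, and Metcalfe~\cite{GLM}, there is a homomorphism $\pi$ from $\alg{A}$ onto an Abelian $\ell$-group $\Gamma(\alg{A})$ such that $\pi(a) = \pi(b)$ if and only if $\inv\inv a = \inv\inv b$. It extends to $G(\alg{A})$, where $\pi \circ \sigma = \pi$. The set $N(\alg{A}) \assign \set{a \in A}{\pi(a) = 0} = \set{a \in A}{\inv a = 0}$ is the largest integral subalgebra of $\alg{A}$.

For $\gamma \in \Gamma(\alg{A})$ let $\tau(\gamma)$ be the largest element of $A$ which $\pi$ sends to $\gamma$. That is,
\begin{align*}
\tau(\pi(g)) = \inv\inv\sigma(g) = \sigma(-\sigma(-\sigma(g))).
\end{align*}
The map $\tau$ is monotone and superadditive, i.e.\ $\tau(\gamma) + \tau(\gamma') \leq \tau(\gamma + \gamma')$, and $\tau(0) = 0$.

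\begin{definition}
A cancellative CRL $\alg{A}$ is a \emph{cone extension} if $N(\alg{A})$ is a negative cone.
\end{definition}

\begin{lemma} \label{lemma: cone extension}
$\alg{A}$ is a cone extension if and only if $\sigma(g) = g \wedge \tau(\pi(g))$ for all $g \in G(\alg{A})$.
\end{lemma}

\begin{proof}
The kernel of $\pi$ in $G(\alg{A})$ is the group of fractions of $N(\alg{A})$, because $b - a = (b + \inv a) - (a + \inv a)$. Thus $\alg{A}$ is a cone extension if and only if each $h \leq 0$ with $\pi(h) = 0$ lies in $A$. The equation clearly implies this. Conversely, let $c \assign \tau(\pi(g))$. Then $\sigma(g) \leq g \wedge c$, and in a cone extension $g \wedge c = c + ((g - c) \wedge 0)$ lies in $A$.
\end{proof}

\begin{theorem} \label{thm: extensions}
If a variety $\V$ of cancellative CRLs has the AP, then each member of $\V$ is a cone extension. In particular, $\alg{M}_{\alg{3}}$ is not a lattice subreduct of any member of $\V$.
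\end{theorem}

\begin{proof}
The integral members of $\V$ form a variety with the AP, since an amalgam $\alg{D}$ of integral CRLs may be replaced by $N(\alg{D})$. The first claim thus follows from Theorem~\ref{thm: main}. By Lemma~\ref{lemma: cone extension}, each fibre of $\pi$ in $\alg{A} \in \V$ is a sublattice of $G(\alg{A})$. Both the fibres and the image of $\pi$ are therefore distributive, whereas $\alg{M}_{\alg{3}}$ is simple and not distributive.
\end{proof}

\begin{corollary}
The varieties of cancellative CRLs and of integral cancellative CRLs lack the AP, as do the varieties of their distributive members and of their semilinear members.
\end{corollary}

\begin{proof}
They contain the integral chain $\{0, -2, -3, -4, \dots\}$, which is not a negative cone. (Lemma~\ref{lemma: homogeneous} would suffice here in place of Theorem~\ref{thm: main}.)
\end{proof}

We now turn to positive results. Let $\HE$ be the class of homogeneous cone extensions. For a real $c > 1$, let $\HE_{c}$ consist of those $\alg{A} \in \HE$ where the maps
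\begin{align*}
& \alpha(\gamma) \assign \tau(\gamma^{+}) - \tau(\gamma^{-}), & & \beta(\gamma) \assign \tau(-\gamma^{-}) - \tau(-\gamma^{+})
\end{align*}
are additive, $\tau(\gamma) = \alpha(\gamma^{+}) - \beta(\gamma^{-})$, and $n\beta(\gamma^{+}) \leq m\alpha(\gamma^{+})$ for all positive integers $m, n$ with $m/n \geq c$. All of these conditions are equations in $G(\alg{A})$ and $\sigma$, so $\HE$ and $\HE_{c}$ are varieties.

Let $\Gamma$ and $\Delta$ be vector lattices over $\Q$ and let $\varphi\colon \Gamma \to \Delta$ be monotone and \emph{superlinear}, i.e.\ superadditive with $\varphi(\rho\gamma) = \rho\varphi(\gamma)$ for rational $\rho \geq 0$. Then $\sigma(\gamma, \delta) \assign (\gamma, \delta \wedge \varphi(\gamma))$ is a conucleus on $\Gamma \times \Delta$. Its image $\alg{R}(\varphi)$ has $\Gamma \times \Delta$ as its group of fractions and satisfies $\inv(\gamma, \delta) = (-\gamma, \varphi(-\gamma))$. Hence $\pi$ is the first projection, $\tau(\gamma) = (\gamma, \varphi(\gamma))$, and $\alg{R}(\varphi) \in \HE$.

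Our amalgams will have this form. To find $\Gamma$ we use the following version of Craig interpolation for vector lattices, proved by the usual quantifier elimination argument.

\begin{lemma} \label{lemma: super}
Any two vector lattices $\Gamma_{1}$ and $\Gamma_{2}$ over $\Q$ with a common vector sublattice $\Gamma_{0}$ have an amalgam $\Gamma$ in which $\gamma_{1} \leq \gamma_{2}$ for $\gamma_{i} \in \Gamma_{i}$ implies $\gamma_{1} \leq \gamma_{0} \leq \gamma_{2}$ for some $\gamma_{0} \in \Gamma_{0}$.
\end{lemma}

\begin{proof}
The free vector lattice $F(X)$ over $\Q$ consists of the continuous, positively homogeneous, piecewise linear functions with rational coefficients in finitely many variables from $X$~\cite{Beynon}. Write $\Gamma_{i} = F(Z \cup X_{i})/J_{i}$, where $Z = \Gamma_{0}$ and the sets $Z$, $X_{1}$, $X_{2}$ are disjoint. Let $\Gamma$ be the quotient of $F(Z \cup X_{1} \cup X_{2})$ by the ideal generated by $J_{1} \cup J_{2}$. If the images of $\gamma_{1}$ and $\gamma_{2}$ in $\Gamma$ satisfy $\gamma_{1} \leq \gamma_{2}$, then after adjusting by elements of $J_{1}$ and $J_{2}$ they have representatives with $f_{1}(z, x_{1}) \leq f_{2}(z, x_{2})$ everywhere. The function $f_{0}(z) \assign \sup_{x_{1}} f_{1}(z, x_{1})$ is finite, Lipschitz, and positively homogeneous. By Fourier--Motzkin elimination it is piecewise linear with rational coefficients. It thus represents some $\gamma_{0} \in \Gamma_{0}$ with $\gamma_{1} \leq \gamma_{0}$ in $\Gamma_{1}$ and $\gamma_{0} \leq \gamma_{2}$ in $\Gamma_{2}$. Taking $\gamma_{2} = 0$ or $\gamma_{1} = 0$ shows that the maps $\Gamma_{i} \to \Gamma$ are embeddings.
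\end{proof}

\begin{theorem} \label{thm: continuum}
\leavevmode
\begin{enumerate}[(i)]
\item $\HE$ is the largest variety of homogeneous cancellative CRLs with the AP.
\item The varieties $\HE_{c}$ for real $c > 1$ are pairwise distinct and have the AP.
\end{enumerate}
In particular, continuum many varieties of cancellative CRLs have the AP.
\end{theorem}

\begin{proof}
Let $\alg{B}_{0}$ be a common subalgebra of $\alg{B}_{1}, \alg{B}_{2} \in \HE$. Passing to divisible hulls, we may assume that all three are divisible. Let $\Gamma_{i} \assign \Gamma(\alg{B}_{i})$ and take $\Gamma$ from Lemma~\ref{lemma: super}. Let $\Delta$ be a vector lattice amalgam of $G(\alg{B}_{1})$ and $G(\alg{B}_{2})$ over $G(\alg{B}_{0})$. The maps $\tau_{i}\colon \Gamma_{i} \to \Delta$ are monotone and superlinear, and they agree on $\Gamma_{0}$.

It suffices to extend $\tau_{1}$ and $\tau_{2}$ to a single monotone superlinear map $\varphi$ from $\Gamma$ into an extension of $\Delta$. By Lemma~\ref{lemma: cone extension}, the maps $g \mapsto (\pi(g), g)$ then commute with $\sigma$, so they embed $\alg{B}_{1}$ and $\alg{B}_{2}$ into $\alg{R}(\varphi)$ in agreement on $\alg{B}_{0}$.

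We may take $\Delta$ to be $\kappa$-saturated for some uncountable $\kappa > |\Gamma|$. Then between any two subsets $X \leq Y$ of $\Delta$ of size below $\kappa$ there is an element of $\Delta$. This is the only property of the codomain used in the usual proofs of the Hahn--Banach and Kantorovich extension theorems, which proceed one dimension at a time. Thus a linear map into $\Delta$ which dominates $\tau_{i}$ on a subspace of $\Gamma_{i}$ extends to one which dominates $\tau_{i}$ on $\Gamma_{i}$, and a positive linear map into $\Delta$ on a subspace of $\Gamma$ extends to a positive linear map on $\Gamma$. It follows that:
\begin{itemize}
\item[($\ast$)] positive linear maps $l_{i}\colon \Gamma_{i} \to \Delta$ for $i = 1,2$ which agree on $\Gamma_{0}$ have a common positive linear extension to $\Gamma$.
\end{itemize}
Indeed, by Lemma~\ref{lemma: super} the map $\gamma_{2} - \gamma_{1} \mapsto l_{2}(\gamma_{2}) - l_{1}(\gamma_{1})$ is well defined and positive on $\Gamma_{1} + \Gamma_{2}$.

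(i): given $\gamma \in \Gamma_{1}$, take a linear $l_{1} \geq \tau_{1}$ with $l_{1}(\gamma) = \tau_{1}(\gamma)$, and extend its restriction to $\Gamma_{0}$ to a linear $l_{2} \geq \tau_{2}$. Both maps are positive, so they have a common positive extension $l_{\gamma}$. Define $l_{\gamma}$ for $\gamma \in \Gamma_{2} \setminus \Gamma_{1}$ symmetrically. For a non-empty finite $F \subseteq \Gamma_{1} \cup \Gamma_{2}$, the map $\varphi_{F} \assign \bigwedge_{\gamma \in F} l_{\gamma}$ is monotone and superlinear, and it agrees with $\tau_{i}$ on $F \cap \Gamma_{i}$. Take an ultrafilter which contains $\set{F}{\gamma \in F}$ for each $\gamma$. The maps $\varphi_{F}$ induce the required map $\varphi$ into the corresponding ultrapower of $\Delta$. Thus $\HE$ has the AP. It is the largest such variety by Theorem~\ref{thm: extensions}.

(ii): first let $c$ be rational and $\alg{B}_{1}, \alg{B}_{2} \in \HE_{c}$. The linear maps $\beta_{i} - \alpha_{i}$ are positive by superadditivity, and the maps $c\alpha_{i} - \beta_{i}$ are positive by assumption. By ($\ast$) they extend to positive linear maps $l$ and $l'$ on $\Gamma$, respectively. Then $\alpha \assign (l + l')/(c - 1)$ and $\beta \assign \alpha + l$ extend $\alpha_{i}$ and $\beta_{i}$, and $0 \leq \alpha \leq \beta \leq c\alpha$ on positive elements. The map
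\begin{align*}
\varphi(\gamma) \assign \alpha(\gamma^{+}) - \beta(\gamma^{-}) = \alpha(\gamma) - l(\gamma^{-})
\end{align*}
is monotone and superlinear, it extends both $\tau_{i}$, and $\alg{R}(\varphi) \in \HE_{c}$.

If $c$ is irrational, take rationals $c_{n}$ decreasing to $c$. Then $\HE_{c}$ is the intersection of the descending chain of varieties $\HE_{c_{n}}$, so a non-principal ultraproduct of amalgams in $\HE_{c_{n}}$ is an amalgam in $\HE_{c}$.

Finally, for $\varphi\colon \R \to \R$ with $\varphi(\gamma) \assign \gamma^{+} - c\gamma^{-}$ we have $\alg{R}(\varphi) \in \HE_{c'}$ if and only if $c \leq c'$. The varieties are therefore distinct.
\end{proof}

\section{Amalgamation in varieties of cancellative RLs}
\label{sec: noncommutative}

The preceding arguments require the amalgam to be commutative. For large non-commutative varieties there is a simpler obstruction, based on Malcev's condition for embedding a monoid into a group~\cite{Malcev}. We return to multiplicative notation.

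\begin{theorem} \label{thm: noncommutative}
No variety of cancellative RLs which contains all totally ordered integral cancellative RLs has the AP. In particular, the varieties of cancellative, of integral cancellative, and of semilinear integral cancellative RLs lack the AP.
\end{theorem}

\begin{proof}
For $\lambda \in \{2,3\}$ let $K_{\lambda}$ be the group of maps $t \mapsto \lambda^{n} t + \rho$ with $n \in \Z$ and $\rho \in \Q$ under composition. Denote this map by $[n, \rho]$. Then $K_{\lambda}$ is a totally ordered group if we let $[n, \rho] \leq [n', \rho']$ when $n > n'$, or $n = n'$ and $\rho \leq \rho'$.

Let $a \assign [1,0]$ and $b \assign [1,1]$. A word $w_{0} \cdots w_{n-1}$ in $a$ and $b$ has the value $[n, \sum_{w_{i} = b} \lambda^{i}]$. The submonoid $A$ generated by $a$ and $b$ is thus free, and its order does not depend on $\lambda$. It is dually well-ordered and has no lower bound in $K_{\lambda}$, so each element of $K_{\lambda}$ has a largest element of $A$ below it.

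Identify $K_{\lambda}$ with $\{0\} \times K_{\lambda}$ in the lexicographic product $\Z \times K_{\lambda}$, and let
\begin{align*}
B_{\lambda} \assign A \cup \set{(m, f)}{m < 0 \text{ and } f \in K_{\lambda}}.
\end{align*}
This submonoid is the image of a conucleus $\sigma$. It therefore forms a totally ordered integral cancellative RL $\alg{B}_{\lambda}$ with residuals $\sigma(x^{-1}y)$ and $\sigma(yx^{-1})$. The set $A$ is a subalgebra of both $\alg{B}_{2}$ and $\alg{B}_{3}$. Its operations are the same in both, being determined by its order and its product.

Let $z \assign (-1, [0,0])$ in either group. In $\alg{B}_{2}$ take $x \assign z$ and $x' \assign z[0,1]$. In $\alg{B}_{3}$ take $y \assign z$ and $y' \assign [0, -\frac{2}{9}]z$. Since $aa = [2,0]$, $ba = [2,1]$, and $ab = [2,\lambda]$, we have
\begin{align*}
& x'aa = xba, & & x'ba = xab, & & bay = aby', & & aay \neq bay'.
\end{align*}
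In any amalgam $x'aay = xbay = xaby' = x'bay'$, so no amalgam is cancellative.
\end{proof}

\end{document}
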